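\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\smax}{smax}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{What Learning Selects:\\ Max--Min Equilibria and Collusion under Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the long-run outcome of the belief-testing dynamics of Wang and Wu in terms of the game itself. In every finite discounted Markov game, with no richness assumption on beliefs, stochastically stable policies approach exact stationary equilibria that maximize the minimum transformed payoff of the players who respond to their beliefs. The maximum is over a refinement that, for almost all payoffs, contains every stationary equilibrium. For repeated games with perfect or generic noisy public monitoring, we prove that every interior point of the Fudenberg--Levine set is the exact payoff of a stationary bounded-recall equilibrium when players are patient. No rank condition or public randomization is needed. When this set has interior and payoffs are generic, patient learners with long recall therefore approach the max--min payoff among all perfect public equilibria. In Cournot competition, learning selects the egalitarian collusive outcome however noisy the output signals are, and symmetric firms approach full collusion.
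\end{abstract}

\section{Introduction}

We study which equilibrium of a discounted Markov game is selected by the learning dynamics of Wang and Wu \cite{WW}. In these dynamics, players give smooth best responses to beliefs on a finite grid and discard beliefs that fail a statistical test. They occasionally discard beliefs that pass, at a rate that falls with a transformation of their payoff. The main theorem of \cite{WW} assumes that beliefs are rich enough for each player to upset everyone else. It concludes that the stochastically stable states maximize the minimum transformed payoff among the states that pass all tests.

This leaves two questions. The first is what happens without richness, which fails in games as simple as those with a dominant action. The second is what the maximum is. The states that pass all tests depend on the temperature, the tolerance and the grid, and the theorem does not say which equilibria they approximate. In repeated games, the outcome is bounded from below in \cite{WW} only for Cournot competition with almost perfect monitoring.

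We answer both questions. In every Markov game, the selected policies approach exact equilibria that maximize the minimum transformed payoff of the \emph{responsive} players (Theorem~\ref{thm:main}). The other players drop out of the criterion, however often they explore. For almost all payoffs, the maximum is over all stationary Nash equilibria.

We then turn to repeated games in which players recall the last $L$ public signals. Here the question becomes which payoffs bounded recall can sustain. Under a mild condition on monitoring, patient players can sustain every interior point of the limit set of perfect public equilibrium payoffs, exactly and with a recall length independent of the discount factor (Theorem~\ref{thm:recall}). This holds even when the folk theorem fails, and it identifies the payoff that learning selects (Theorem~\ref{thm:repeated}).

In the Cournot model of \cite{WW}, we obtain the exact limit of the collusion index for arbitrary costs and any finitely supported noise. For symmetric firms the limit is one (Corollary~\ref{cor:cournot}).

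\emph{Related literature.} Learning by hypothesis testing goes back to Foster and Young \cite{FY}. Jindani \cite{Jindani} adds payoff-dependent experimentation and selects bargaining solutions, including the max--min solution, in two-player repeated games. Yang and Wu \cite{YW} prove max--min selection in normal-form games under richness. A different rule selects approximate pure equilibria of stochastic games by a sum criterion \cite{KDS}. On algorithmic collusion, the simulations of \cite{Calvano} have been followed by local convergence results for strict bounded-recall equilibria \cite{AG}, and by conditions under which cooperation between $Q$-learners has positive long-run frequency \cite{LXZ}.

Fudenberg and Levine \cite{FL}, building on \cite{FLM}, characterize limit equilibrium payoffs with unbounded recall. Under perfect monitoring, bounded-recall folk theorems are due to Mailath and Olszewski \cite{MO}, whose general result uses calendar time, and to Barlo, Carmona and Sabourian \cite{BCS}, who approximate the target payoff with stationary strategies. Under imperfect monitoring, Cole and Kocherlakota \cite{CK} show that bounded recall can shrink the set of symmetric equilibrium payoffs. H\"orner and Olszewski \cite{HO} prove a finite-memory folk theorem under rank conditions, which is the closest result to Theorem~\ref{thm:recall}. Our theorem needs no rank condition, so it also covers games such as partnerships with two signals \cite{RMM}. Unlike those of \cite{MO}, our equilibria rely on mixing and are not strict.

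\emph{Relationship with Wang and Wu \cite{WW}.} We keep their dynamics and use their formula for transition resistances. Theorem~\ref{thm:main} removes the richness assumption from their Theorem~1 and identifies the limit of the selected set. Theorem~\ref{thm:repeated} identifies, for patient players, the limit of the increasing sequence in their Theorem~2. Corollary~\ref{cor:cournot} replaces the lower bounds of their Theorem~3 by an exact limit. It does not require small noise, a strict pure stage equilibrium, or a symmetric maximizer of joint profit.

\section{Model}

Let $G=(I,S,(A_i),(u_i),P,\delta,\mu)$ be a Markov game with $n\ge2$ players, a finite state space $S$, and finite action sets with $|A_i|\ge2$. Here $u_i$ is the stage payoff, $P$ the transition kernel, $\delta\in(0,1)$ the discount factor, and $\mu$ the initial distribution. Write $A=\prod_iA_i$, $\Delta_i=\Delta(A_i)$ and $\Delta_{-i}=\prod_{j\ne i}\Delta_j$. Functions of actions are extended multilinearly.

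A policy is an element $\pi_i\in\Delta_i^S$, and a belief is an element $b_i=(b_{ij})_{j\ne i}\in\Delta_{-i}^S$. We write $|\cdot|$ for the Euclidean norm and $\|y\|=\max_s|y(s)|$. Let $v_i(\pi_i,b_i)$ be $1-\delta$ times the discounted payoff of $\pi_i$ against $b_i$, starting from $\mu$, and let $v(\pi)=(v_i(\pi_i,\pi_{-i}))_{i\in I}$. The set of stationary Nash equilibria, with optimality required from every state, is denoted by $\cN$.

For $y\in\R^{A_i}$ and $\sigma>0$, put
\[
\smax_\sigma y=\sigma\log\sum_{a_i}e^{y(a_i)/\sigma},\qquad
(\logit_\sigma y)(a_i)=e^{(y(a_i)-\smax_\sigma y)/\sigma},
\]
and put $\smax_0y=\max_{a_i} y(a_i)$. For $\sigma\ge0$, let $V_i^\sigma(\cdot\,;b_i)$ be the solution $V$ of
\begin{equation}\label{eq:bellman}
V(s)=\smax_\sigma q(s,\cdot),\qquad
q(s,a_i)=u_i(s,a_i,b_i(s))+\delta\sum_{s'}P(s'\mid s,a_i,b_i(s))V(s').
\end{equation}
For $\sigma>0$, the smooth best response is $\Br_i^\sigma(b_i)(s)=\logit_\sigma q(s,\cdot)$ \cite{Geist,WW}. The operator in \eqref{eq:bellman} is a monotone $\delta$-contraction. Hence the solution is unique and continuous in $b_i$, and
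\begin{equation}\label{eq:soft}
0\le V_i^\sigma-V_i^0\le\frac{\sigma\log|A_i|}{1-\delta}.
\end{equation}
An action is \emph{optimal} at $s$ under $b_i$ if it maximizes $q(s,\cdot)$ when $\sigma=0$.

\section{Learning Dynamics and Stochastically Stable Set}

\subsection{Learning Dynamics}

Fix a temperature $\sigma>0$, a tolerance $\tau>0$ and an integer $M\ge2$. Let $\mathcal B_i$ be the set of beliefs whose entries are multiples of $1/M$. A \emph{belief-policy state} is a pair $z=(b,\pi)$ with $b_i\in\mathcal B_i$ and $\pi_i=\Br_i^\sigma(b_i)$ for all $i$. Its subjective payoff is $v(z)=(v_i(\pi_i,b_i))_{i\in I}$. Player $i$ is \emph{consistent} at $z$ if $\|b_i-\pi_{-i}\|\le\tau$. The state is consistent, or $\tau$-consistent, if every player is.

Policies are held fixed during each epoch. At its end, player $i$ tests her consistency with probability $\gamma_i\in(0,1)$. If the test rejects, she draws a new belief from a distribution with full support on $\mathcal B_i$. If it accepts, she does so with probability $\xi^{f_i(v_i(\pi_i,b_i))}$, where $\xi\in(0,1)$. In all other cases she keeps her belief. These randomizations are independent across players.

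The functions $f_i$ are positive and increasing, and we take them to be continuous. We apply them to normalized payoffs, which for fixed $\delta$ is only a change of notation from \cite{WW}. For $J\subseteq I$, write
\[
F_J(v)=\min_{i\in J}f_i(v_i),\qquad F_\emptyset\equiv0.
\]

\begin{assumption}[Error control]\label{as:test}
At every belief-policy state, each test errs with probability at most $\xi^{\bar r}$, where $\bar r>\max_z\sum_if_i(v_i(\pi_i,b_i))$.
\end{assumption}

We maintain this assumption throughout, as \cite{WW} do. Their Proposition~2 constructs such tests when game states are reachable and policies are identifiable, and their Section~4.1 extends the construction to repeated games. Their Lemma~6, whose proof uses only error control, shows that the transition probabilities satisfy, as $\xi\to0$,
\begin{equation}\label{eq:resistance}
P^\xi_{zz'}\sim c_{zz'}\,\xi^{r_{zz'}},\qquad c_{zz'}>0,\qquad
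r_{zz'}=\sum_{\substack{i\text{ consistent at }z\\ b_i'\ne b_i}}f_i(v_i(\pi_i,b_i)).
\end{equation}
The stationary distribution $\mu^\xi$ then converges to a stationary distribution of $P^0=\lim_{\xi\to0}P^\xi$ \cite{Young}. The states in the support of the limit are \emph{stochastically stable}.

We say that a statement holds \emph{for fine parameters} if it holds for all sufficiently small $\tau$, all $\sigma$ sufficiently small given $\tau$, and all $M$ sufficiently large given both. This is the order in which parameters are chosen in the proof of the collusion theorem of \cite{WW}.

\subsection{Stochastically Stable Set Characterization}

\begin{definition}\label{def:smooth}
Player $i$ is \emph{responsive} if $\lim_{\sigma\to0}\diam\Br_i^\sigma(\Delta_{-i}^S)>0$. A policy profile $\pi$ is a \emph{smooth equilibrium} if, for every $i$,
\[
\lim_{\sigma\to0}\ \min_{b_i\in\Delta_{-i}^S}\bigl\{\|b_i-\pi_{-i}\|+\|\Br_i^\sigma(b_i)-\pi_i\|\bigr\}=0.
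\]
Let $R$ be the set of responsive players and $\cN^\circ$ the set of smooth equilibria.
\end{definition}

These limits always exist. By Wilkie's theorem and the monotonicity theorem for o-minimal structures \cite{Wilkie,vdD}, a bounded function of $\sigma>0$ has a limit at $0$ if it is first-order definable from real constants, $+$, $\times$, $<$ and $\exp$. Equation~\eqref{eq:bellman} gives such a definition of $\Br_i^\sigma$.

\begin{proposition}\label{prop:smooth}
\textup{(i)} A profile $\pi$ is smooth if and only if there are $\sigma_k\downarrow0$ and beliefs $b_i^k\to\pi_{-i}$ with $\Br_i^{\sigma_k}(b_i^k)\to\pi_i$ for all $i$. The set $\cN^\circ$ is a nonempty compact subset of $\cN$.

\textup{(ii)} For every $P$ and $\delta$, and Lebesgue almost every $u$, we have $\cN^\circ=\cN$.

\textup{(iii)} A player is responsive if her set of optimal actions at some state depends on her belief. She is not responsive if at each state one action is uniquely optimal under all beliefs.
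\end{proposition}

The proof is in Appendix~\ref{app:props}.

\begin{theorem}\label{thm:main}
Let $G$ be any Markov game as above.

\textup{(i)} Fix $(\sigma,\tau,M)$. Suppose that a consistent state exists and that $\diam\Br_i^\sigma(\mathcal B_i)>8\tau$ for every $i$. Then the stochastically stable states are exactly the maximizers of $F_I(v(z))$ over consistent states.

\textup{(ii)} For every $\varepsilon>0$ and for fine parameters, every stochastically stable state is consistent, and its policy profile lies within $\varepsilon$ of
\[
\operatorname*{arg\,max}_{\pi\in\cN^\circ}F_R(v(\pi)).
\]
For almost every $u$, the maximum is over all stationary Nash equilibria.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Part (i) recovers the conclusion of \cite[Theorem~1]{WW} from just two well-separated responses per player. Part (ii) makes no assumption on responses.

The restriction to responsive players changes the outcome. Consider a game with one state, three players and $f_i(x)=x$. Players 1 and 2 choose $X$ or $Y$, and both receive $3$ at $(X,X)$, $2$ at $(Y,Y)$ and $1$ otherwise. Player 3 receives $1$ if player 1 chooses $X$ and $2$ otherwise, less $1/2$ if she takes the second of her two actions. The equilibrium payoffs are $(3,3,1)$, $(2,2,2)$ and $(5/3,5/3,5/3)$. The first two equilibria are strict and hence smooth. The criterion of \cite{WW}, applied without richness, would predict $(2,2,2)$. But $R=\{1,2\}$, and learning selects $(3,3,1)$. Player 3 explores most often there, yet her exploration barely changes her policy, so nobody reacts to it.

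\section{Equilibrium Selection in Repeated Games and Algorithmic Collusion}

\subsection{Repeated Games with Public Monitoring}

Fix a stage game $u:A\to\R^n$ and a finite set $\cO$ of public signals. The profile $a$ generates a signal with distribution $\phi(a)=\phi(\cdot\mid a)$. Let $H_L$ be the set of lists of the last $L$ signals, padded on the left by $\varnothing$ during the first $L$ periods. Write $h^0$ for the empty list and $ho$ for the successor of $h$ after signal $o$. This defines a Markov game $G_L$ with state space $H_L$ and initial state $h^0$. A stationary Nash equilibrium of $G_L$ is a perfect public equilibrium (PPE) of the repeated game, because a finite discounted decision problem has a stationary optimal policy.

For $d:\cO\to\R^n$, consider the one-shot game
\[
g_i^d(a)=u_i(a)+\phi(a)\cdot d_i.
\]
A pair $(\alpha,d)$ is \emph{enforcing} if $\alpha$ is a mixed Nash equilibrium of $g^d$. Define
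\begin{align*}
\kappa(\lambda)&=\sup\{\lambda\cdot g^d(\alpha):(\alpha,d)\text{ enforcing},\ \lambda\cdot d(o)\le0\text{ for all }o\},\\
Q&=\{v\in\R^n:\lambda\cdot v\le\kappa(\lambda)\text{ for all unit vectors }\lambda\}.
\end{align*}
This is the compact convex set of Fudenberg and Levine \cite{FL}. It contains every PPE payoff at every discount factor. If it has nonempty interior, it is the limit of the PPE payoff sets as $\delta\to1$.

Call an enforcing pair \emph{smooth} if, for every $i$,
\[
\lim_{\sigma\to0}\ \inf_{b_i\in\Delta_{-i},\,d_i'\in\R^{\cO}}
\bigl\{|b_i-\alpha_{-i}|+|d_i'-d_i|+|\logit_\sigma g_i^{d'}(\cdot,b_i)-\alpha_i|\bigr\}=0.
\]
The limit exists for the same reason as before. Adding a constant vector to $d$ preserves both properties. Let $Q^\circ\subseteq Q$ be defined like $Q$, using smooth pairs only.

\begin{proposition}\label{prop:Q}
For every $\phi$, we have $Q^\circ=Q$ for almost every $u$. The equality holds for every $u$ if the vectors $\phi(a_i,\alpha_{-i})$, $a_i\in A_i$, are linearly independent for all $i$ and $\alpha_{-i}$.
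\end{proposition}

The proof is in Appendix~\ref{app:props}.

\begin{assumption}[Monitoring]\label{as:monitor}
\textup{(a)} There is a profile $a^*\in A$ such that, for every $i$,
\[
\phi(a^*)\notin\conv\{\phi(a_i,a^*_{-i}):a_i\ne a_i^*\}.
\]
\textup{(b)} Either monitoring is perfect, or $\phi(o\mid a)<1$ for all $o$ and $a$.
\end{assumption}

Part (a) holds whenever every unilateral change of action changes the signal distribution: choose $a^*$ so that $\phi(a^*)$ is an extreme point of $\conv\phi(A)$. The assumption therefore holds for almost every $\phi$, even with only two signals. By separation, part (a) gives vectors $\theta_i\in\R^{\cO}$ with $|\theta_i|=1$ and
\begin{equation}\label{eq:theta}
\phi(a^*)\cdot\theta_i>\phi(a_i,a^*_{-i})\cdot\theta_i\qquad\text{for all }a_i\ne a_i^*.
\end{equation}

\begin{theorem}\label{thm:recall}
Under Assumption~\ref{as:monitor}, for every $\bar v\in\inte Q$ there are $\bar L$ and $\bar\delta<1$ such that, for all $L\ge\bar L$ and $\delta>\bar\delta$, the game $G_L$ has a stationary Nash equilibrium $\pi$ with $v(\pi)=\bar v$. If $\bar v\in\inte Q^\circ$, the same holds with $\pi$ smooth.
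\end{theorem}

The proof is in Appendix~\ref{app:recall}. It keeps continuation payoffs near $\bar v$ and repeatedly makes them forget the past. When recent signals are aperiodic, they identify common dates at which indifferent players settle all outstanding rewards and punishments by mixing. When recent signals are periodic, they single out one next signal, and continuation payoffs are reset if it occurs.

\begin{theorem}\label{thm:repeated}
Suppose that Assumption~\ref{as:monitor} holds and $\inte Q^\circ\ne\emptyset$. For every $\varepsilon>0$ there are $\bar L$ and $\bar\delta<1$ with the following property. For all $L\ge\bar L$ and $\delta>\bar\delta$, and for fine parameters, every stochastically stable state $(b,\pi)$ of $G_L$ has actual payoff $v(\pi)$ within $\varepsilon$ of
\[
\operatorname*{arg\,max}_{v\in Q^\circ}\ \min_{i\in I}f_i(v_i).
\]
\end{theorem}

When $Q^\circ=Q$, no PPE has a larger minimum transformed payoff than this maximum, whatever its recall or discount factor.

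\begin{proof}
\emph{Upper bound.} Let $\pi$ be a smooth equilibrium of $G_L$, and put $V_i(h)=V_i^0(h;\pi_{-i})$. Given $\lambda$, choose $h$ maximizing $\lambda\cdot V(h)$ and set $d(o)=\delta(V(ho)-V(h))$. Then $(\pi(h),d)$ is enforcing, $\lambda\cdot d\le0$, and $g^d(\pi(h))=(1-\delta)V(h)$. The pair is also smooth. Indeed, with $b_i^k$ as in Proposition~\ref{prop:smooth}(i), use the beliefs $b_i^k(h)$ and the vectors $d_i^k(o)=\delta(V_i^{\sigma_k}(ho;b_i^k)-V_i(h))$. Since $\lambda\cdot v(\pi)\le(1-\delta)\lambda\cdot V(h)$ and $\lambda$ was arbitrary, $v(\pi)\in Q^\circ$.

\emph{Every player is responsive.} Put $\bar u_i(\beta)=\max_{a_i}u_i(a_i,\beta)$ for $\beta\in\Delta_{-i}$. If $\bar u_i$ were a constant $c$, then $\kappa(e_i)\le c$ and $\kappa(-e_i)\le-c$, and $Q$ would have empty interior. So the range of $\bar u_i$ contains an interval $[c-\eta,c+\eta]$ with $\eta>0$. Choose $\beta_o^\pm$ with $\bar u_i(\beta_o^\pm)=c\pm\eta\theta_i(o)$.

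Consider the belief that the opponents play $a^*_{-i}$ at $h^0$, then $\beta^\pm_o$ for $L-1$ periods if the first signal was $o$, and then $a^*_{-i}$ forever. This belief is a function on $H_L$. Up to a constant, the value of $a_i$ at $h^0$ is
\[
u_i(a_i,a^*_{-i})\pm\eta\Bigl(\sum_{t=1}^{L-1}\delta^t\Bigr)\phi(a_i,a^*_{-i})\cdot\theta_i.
\]
For large $L$ and $\delta$, \eqref{eq:theta} makes $a_i^*$ optimal under the plus sign and not under the minus sign. Hence $R=I$ by Proposition~\ref{prop:smooth}(iii).

\emph{Selection.} By compactness, there is $\eta'>0$ such that every $v\in Q^\circ$ with $F_I(v)\ge\max_{Q^\circ}F_I-\eta'$ lies within $\varepsilon/2$ of a maximizer. Since $Q^\circ$ is convex with nonempty interior, some interior point satisfies this inequality. By Theorem~\ref{thm:recall}, that point is a smooth equilibrium payoff for all large $L$ and $\delta$. Together with the upper bound, this shows that every maximizer of $F_I(v(\pi))$ over $\cN^\circ$ has payoff within $\varepsilon/2$ of a maximizer over $Q^\circ$. Now apply Theorem~\ref{thm:main}(ii) and the continuity of $v$.
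\end{proof}

Appendix~\ref{app:examples} shows that neither part of Assumption~\ref{as:monitor} can be deleted from Theorem~\ref{thm:recall}. It also shows that Theorem~\ref{thm:repeated} can fail if $\tau$ is sent to zero before $\sigma$.

\subsection{Algorithmic Collusion in Cournot Competition}

Firms choose outputs $q_i\in\{0,\omega,\dots,\bar q\}$ and earn $u_i(q)=q_i\,p(\sum_jq_j)-c_i(q_i)$, where $p$ is nonincreasing and $c_i(0)=0$. The public signal is the output vector plus an independent noise vector with an arbitrary finitely supported distribution. All firms use the same strictly increasing function $f$.

Let $\underline v_i$ be the minmax profit of firm $i$, and define
\[
V^*=\{v\in\conv u(A):v\ge\underline v\},\qquad
u^E=\max_{v\in V^*}\min_iv_i,\qquad
u^C=\frac1n\max_q\sum_iu_i(q).
\]
Fix a stage Nash equilibrium with profits $u_i^N$, and put $u^N=\min_iu_i^N$. We assume that some $v^+\in\conv u(A)$ has $v_i^+>u_i^N$ for all $i$. In \cite{WW} this is assumed for a pure profile. Their collusion index is
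\[
\widehat\Gamma(\pi)=\frac{\min_iv_i(\pi)-u^N}{u^C-u^N}.
\]

\begin{corollary}\label{cor:cournot}
For every noise distribution and every $\varepsilon>0$, there are $\bar L$ and $\bar\delta<1$ such that the following holds for all $L\ge\bar L$, all $\delta>\bar\delta$, and fine parameters. Every stochastically stable state $(b,\pi)$ satisfies
\[
|\widehat\Gamma(\pi)-\Gamma^*|\le\varepsilon,\qquad\text{where}\quad\Gamma^*=\frac{u^E-u^N}{u^C-u^N}>0.
\]
If all firms have the same cost function, then $\Gamma^*=1$ and every firm's profit is within $\varepsilon$ of $u^C$.
\end{corollary}

\begin{proof}
The vectors $\phi(q)$, $q\in A$, are linearly independent. Given a nontrivial linear combination, add the lexicographically largest $q$ that occurs in it to the lexicographically largest noise value. The resulting signal arises from no other profile in the combination. Independence gives Assumption~\ref{as:monitor}(a) and, by Proposition~\ref{prop:Q}, $Q^\circ=Q$. It also gives the identifiability needed for the tests of \cite{WW}. Assumption~\ref{as:monitor}(b) holds because monitoring is perfect if the noise is constant, and otherwise no signal is certain.

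We check that $Q=V^*$, by the standard argument of \cite{FLM}. The bounds $\kappa(\lambda)\le\max_q\lambda\cdot u(q)$ and $\kappa(-e_i)\le-\underline v_i$ give $Q\subseteq V^*$. Conversely, by independence, every map $A\to\lambda^\perp$ is the expectation of some $d:\cO\to\lambda^\perp$. Suppose that $\lambda$ has at least two nonzero coordinates, and let $q$ maximize $\lambda\cdot u$. Choose the map to vanish at $q$ and to have a very negative $i$th coordinate at each deviation of firm $i$. This enforces $q$, so $\kappa(\lambda)\ge\lambda\cdot u(q)$. If $\lambda=\pm e_i$, take $d_i=0$ and make all other firms indifferent among all profiles. Then both the best profile for $i$ and a minmax profile against $i$ are enforced. Thus $V^*\subseteq Q$.

Next, $v_i^+>u_i^N\ge\underline v_i\ge0$. So firm $i$ has positive profit at some profile, and hence when it produces the same output alone. Since $u(0)=0$, the set $\conv u(A)$ is full-dimensional, and its interior points near $v^+$ lie in $\inte V^*$. Theorem~\ref{thm:repeated} now applies, and $u^E\ge\min_iv_i^+>u^N$.

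With equal costs, averaging a joint-profit maximizer over permutations of the firms shows that $(u^C,\dots,u^C)$ is feasible. It exceeds the common minmax profit, and no feasible vector has a larger sum. It is therefore the unique max--min point of $V^*$.
\end{proof}

\section{Conclusion}

Belief testing with payoff-dependent exploration selects the smooth equilibria that are best for the worst-off responsive player. In repeated games, bounded recall costs patient players nothing under the conditions of Theorem~\ref{thm:recall}, so the selected payoff can generically be computed from the Fudenberg--Levine set. In Cournot competition, noise in the output signals may change how much patience and recall collusion requires, but it does not change the limiting outcome. We have not determined whether Theorem~\ref{thm:repeated} holds without Assumption~\ref{as:monitor}, or what patient players select when $Q^\circ$ has empty interior. The recall length in our construction is large, and we have not tried to minimize it.

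\appendix

\section{Proofs of Propositions~\ref{prop:smooth} and~\ref{prop:Q}}\label{app:props}

\paragraph{Proof of Proposition~\ref{prop:smooth}.}
(i) The limit in Definition~\ref{def:smooth} exists, so it can be computed along any sequence $\sigma_k\downarrow0$. This gives the equivalence. The minimum in the definition is Lipschitz in $\pi$ uniformly in $\sigma$, so $\cN^\circ$ is closed. By Brouwer's theorem, $\pi\mapsto(\Br_i^\sigma(\pi_{-i}))_i$ has a fixed point for each $\sigma$, and any limit point of these as $\sigma\to0$ is smooth. Finally, by \eqref{eq:soft} and continuity, an action that is not optimal under $\pi_{-i}$ has vanishing probability under $\Br_i^{\sigma_k}(b_i^k)$. Hence $\cN^\circ\subseteq\cN$.

(ii) We use Sard's theorem, as in the genericity arguments of \cite{DE}. Fix $i$, the relative interior $X$ of a face of $\Delta_{-i}^S$, and nonempty sets $B(s)\subseteq A_i$. With $q$ as in \eqref{eq:bellman}, define on $X\times\R^S$ the polynomial map
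\[
\Psi(b_i,V)=\bigl(q(s,a_i)-V(s)\bigr)_{s\in S,\ a_i\in B(s)}.
\]
Adding numbers $c(s,a_i)$ to $u_i(s,a_i,\cdot)$ translates $\Psi$ by an arbitrary vector. By the theorems of Sard and Fubini, for almost every $u$, zero is a regular value of each of these finitely many maps.

Take such a $u$ and $\pi\in\cN$. Let $X$ contain $\pi_{-i}$, and let $B(s)$ be the set of optimal actions at $s$ under $\pi_{-i}$. Then $\Psi$ vanishes at $(\pi_{-i},V_i^0(\cdot\,;\pi_{-i}))$ and is a submersion there. Let $\beta$ be any policy whose support at each $s$ is exactly $B(s)$. For small $\sigma$, the equation $\Psi(b_i,V)=\sigma\log\beta$ has solutions converging to that point. Actions outside $B(s)$ remain inferior by a fixed margin, so $V$ satisfies \eqref{eq:bellman} up to an error $o(\sigma)$. By contraction, $V_i^\sigma(\cdot\,;b_i)=V+o(\sigma)$, and therefore $\Br_i^\sigma(b_i)\to\beta$. Such policies $\beta$ approximate $\pi_i$, so $\pi$ is smooth.

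(iii) By \eqref{eq:soft}, an optimal action has probability at least $|A_i|^{-1/(1-\delta)}$ under the smooth best response, whereas the probability of any other action tends to zero. This proves the first claim. In the second, compactness makes the advantage of the optimal action uniform over beliefs, so $\Br_i^\sigma$ converges uniformly to a single policy. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:Q}.}
It suffices to show that every enforcing pair $(\alpha,d)$ is smooth. Add a constant to $d$ so that $g^d(\alpha)=0$. Let $B$ be the set of best replies of player $i$, and let $X$ be the relatively open face of $\Delta_{-i}$ containing $\alpha_{-i}$. The map $\Psi(b_i,d_i')=(g_i^{d'}(a_i,b_i))_{a_i\in B}$ on $X\times\R^{\cO}$ vanishes at $(\alpha_{-i},d_i)$. Under linear independence it is a submersion there. For almost every $u$, all maps of this form are submersions at all their zeros, by the argument above. In either case, for any $\beta$ with support $B$, we can solve $\Psi=\sigma\log\beta$ at points converging to $(\alpha_{-i},d_i)$. The logit responses converge to $\beta$, which can be taken arbitrarily close to $\alpha_i$. \hfill$\square$

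\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $D_i=\diam\Br_i^\sigma(\mathcal B_i)$, and let $J$ be a set of players with $D_i>8\tau$ for all $i\in J$. Call a transition \emph{free} if only inconsistent players change their beliefs. By \eqref{eq:resistance}, these are the transitions of resistance zero.

If $J\ne\emptyset$, then $8\tau<\sqrt2$. Since $M\ge2$, each simplex $\Delta_j$ contains three grid points at mutual distances at least $\sqrt2/3>2\tau$. Consequently,
\begin{equation}\label{eq:far}
\text{for any two policies of $j$, some grid belief about $j$ is more than $\tau$ from both.}
\end{equation}

\medskip\noindent\textit{1. Spreading inconsistency.}

\begin{lemma}\label{lem:spread}
If $|J|\ge2$ and some $i\in J$ is inconsistent at $z$, then every state can be reached from $z$ by free transitions.
\end{lemma}

\begin{proof}
A \emph{switch} by an inconsistent player is the following free transition. She adopts a belief that moves her policy by more than $2\tau$. Every other inconsistent player adopts a belief about her that is more than $\tau$ from her new policy. Consistent players keep their beliefs. After a switch, all players except possibly the switcher are inconsistent. An inconsistent member of $J$ can always switch so as to move her policy by more than $4\tau$.

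It suffices to reach a state at which everyone is inconsistent, since every transition out of it is free. Suppose that this is impossible. Then every switch along a free path from $z$ leaves the switcher consistent. Fix $j\in J\setminus\{i\}$. Let $i$ switch, giving $z^0$. Let $j$ switch by more than $4\tau$, giving $z^1$. Let $i$ switch again, giving $z^2$. At both $z^0$ and $z^2$, player $i$ is consistent and player $j$ is not. Moreover $\pi_j^2=\pi_j^1$, so $\|\pi_j^2-\pi_j^0\|>4\tau$.

By \eqref{eq:far}, choose $\hat b_j$ with $\hat b_{ji}$ more than $\tau$ from both $\pi_i^0$ and $\pi_i^2$. The policy $\Br_j^\sigma(\hat b_j)$ is more than $2\tau$ from $\pi_j^0$ or from $\pi_j^2$. At the corresponding state, $j$ can switch to $\hat b_j$. This does not change the policy of $i$, so $j$ is inconsistent afterwards, a contradiction.
\end{proof}

\medskip\noindent\textit{2. Comparing stationary probabilities.} The next argument is in the spirit of Ellison's radius--coradius bound \cite{Ellison}.

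\begin{lemma}\label{lem:flow}
Let $w$ be a state, and suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $J=I$ and $w$ is consistent;
\item[\textup{(b)}] $\sum_{j\notin J}D_j\le\tau/2$, the state $w$ is $\tau/2$-consistent, and every belief is within $\tau/2$ of a grid belief.
\end{enumerate}
Let $\mathcal C$ be the set of states at which the members of $J$ hold the same beliefs as at $w$. Then every stochastically stable state $z$ is consistent and satisfies
\begin{equation}\label{eq:flow}
\mu^\xi(z)\,\xi^{F_J(v(z))}=O\bigl(\mu^\xi(\mathcal C)\,\xi^{F_J(v(w))}\bigr).
\end{equation}
In particular, $F_J(v(z))\ge F_J(v(w))$.
\end{lemma}

\begin{proof}
Throughout $\mathcal C$, the members of $J$ are consistent and have the same subjective payoffs as at $w$. Also, if a member of $J$ is inconsistent at some state, a free path leads from that state to $\mathcal C$. This follows from Lemma~\ref{lem:spread} if $|J|\ge2$. If $|J|=1$, she simply adopts her belief at $w$.

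It follows that from any state we can freely reach a state after which the members of $J$ stay consistent along all free paths. From there, let inconsistent players outside $J$, one at a time, adopt beliefs within $\tau/2$ of their opponents' current policies. Each then stays consistent, because those policies can move by at most $\sum_{j\notin J}D_j$. So a free path leads from every state to a consistent state. Consistent states are absorbing under $P^0$, so they are its only recurrent states. Hence $z$ is consistent.

If $z\in\mathcal C$, then \eqref{eq:flow} is trivial. Otherwise $J\ne\emptyset$, and we let $i\in J$ attain $F_J(v(z))$. By \eqref{eq:far}, she can explore to an inconsistent belief, at resistance $F_J(v(z))$, and a free path then leads to $\mathcal C$. Apply the inequality $\mu^\xi(y')\ge\mu^\xi(y)P^\xi_{yy'}$ along this path until it first enters $\mathcal C$. It shows that the stationary flow into $\mathcal C$ is at least a positive constant times the left side of \eqref{eq:flow}. Leaving $\mathcal C$ requires a consistent member of $J$ to change her belief, so the flow out is $O(\mu^\xi(\mathcal C)\xi^{F_J(v(w))})$. The two flows are equal, which gives \eqref{eq:flow}. The last claim follows because $\mu^\xi(z)$ has a positive limit.
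\end{proof}

\medskip\noindent\textit{3. Proof of the theorem.}
For part (i), apply Lemma~\ref{lem:flow}(a), where $\mathcal C=\{w\}$. Every stochastically stable state $z$ is a maximizer. If $w$ is any maximizer, then \eqref{eq:flow} gives $\mu^\xi(z)=O(\mu^\xi(w))$, so $w$ is stochastically stable as well.

For part (ii), let $\pi^*\in\cN^\circ$ attain the maximum $F^*$. There is $\eta>0$ such that, whenever $\sigma,\tau<\eta$, every consistent state $z$ with $F_R(v(z))\ge F^*-\eta$ has its policy within $\varepsilon$ of a maximizer. Otherwise, by Proposition~\ref{prop:smooth}(i), a limit of counterexamples would be a smooth equilibrium of value at least $F^*$ and at distance at least $\varepsilon$ from every maximizer.

Take $\tau<\eta$ so that $8\tau$ is below the limiting diameter of every responsive player. For small $\sigma$ and then large $M$, we have $D_i>8\tau$ for $i\in R$ and $\sum_{j\notin R}D_j\le\tau/2$, and the grids are $\tau/2$-dense. Rounding the beliefs that witness the smoothness of $\pi^*$ gives a $\tau/2$-consistent state $w$ with $F_R(v(w))\ge F^*-\eta$. Lemma~\ref{lem:flow}(b) with $J=R$ completes the proof. The claim for almost every $u$ is Proposition~\ref{prop:smooth}(ii). \hfill$\square$

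\section{Proof of Theorem~\ref{thm:recall}}\label{app:recall}

We prove both assertions at once. In the \emph{exact case}, $\bar v\in\inte Q$ and $\sigma=\tau=0$. In the \emph{smooth case}, $\bar v\in\inte Q^\circ$, the tolerance $\tau>0$ is arbitrary, and $\sigma\in(0,1]$ is sufficiently small given $\tau$ and $\delta$. A \emph{constant} depends only on $u$, $\phi$ and $\bar v$. Throughout, $\delta$ exceeds a constant $\bar\delta\in[1/2,1)$, which we increase finitely many times.

A \emph{move} is a triple $(\alpha,b,d)$ of mixed actions $\alpha_i\in\Delta_i$, beliefs $b_i\in\Delta_{-i}$ and a map $d:\cO\to\R^n$ such that, for every $i$,
\[
\alpha_i=\logit_\sigma g_i^d(\cdot,b_i),\qquad
\smax_\sigma g_i^d(\cdot,b_i)=\bar v_i,\qquad
|b_i-\alpha_{-i}|\le\tau.
\]
When $\sigma=0$, the first condition means that $\alpha_i$ is a best reply. The second can always be arranged by adding the same number to all entries of $d_i$.

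We track a \emph{position} $x\in\R^n$, which represents the excess of continuation values over $\bar v/(1-\delta)$. If a move is played at $x$ and signal $o$ occurs, the next position is
\begin{equation}\label{eq:update}
x'=\frac{x+d(o)}{\delta}.
\end{equation}
Starting from $x=0$, we will choose moves so that both the position and the move depend only on the last $\bar L$ signals.

\medskip\noindent\textit{1. Steering.} This step is the half-space argument of \cite{Blackwell,FL}.

\begin{lemma}\label{lem:steer}
There are constants $c,\rho_0>0$ such that for every $x$ some move satisfies $|x+d(o)|\le\max\{|x|,\rho_0\}-2c$ for all $o$.
\end{lemma}

\begin{proof}
Since $\bar v$ is interior, for each unit vector $\lambda$ there is an enforcing pair, smooth in the smooth case, with $\lambda\cdot d\le0$ and $\lambda\cdot g^d(\alpha)>\lambda\cdot\bar v$. Adding $\bar v-g^d(\alpha)$ to $d$ gives a pair with payoff $\bar v$ and $\lambda\cdot d(o)<0$ for all $o$. By compactness of the sphere, finitely many such pairs serve all $\lambda$ with a uniform margin. In the exact case they give moves, with $b_i=\alpha_{-i}$. In the smooth case they are limits of moves as $\sigma\to0$. So there are constants $c,C>0$ such that for each unit $\lambda$ some move has $\lambda\cdot d(o)\le-4c$ and $|d(o)|\le C$ for all $o$. In particular, $C\ge4c$.

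If $|x|\ge C^2/(4c)$, take $\lambda=x/|x|$. Then $|x+d(o)|^2\le|x|^2-8c|x|+C^2\le(|x|-2c)^2$. Otherwise, any of these moves gives $|x+d(o)|\le C^2/(4c)+C$. Put $\rho_0=C^2/(4c)+C+2c$.
\end{proof}

\medskip\noindent\textit{2. Resetting after one signal.}

\begin{lemma}\label{lem:reset}
There is a constant $\rho_1\ge\rho_0$ such that, for all $|x|\le\rho_0$ and $\hat o\in\cO$, some move leads from $x$ to position $0$ after $\hat o$, and to a position of norm at most $\rho_1$ after every signal.
\end{lemma}

\begin{proof}
Suppose first that no signal is certain, so that $\bar\phi(a)=1-\phi(\hat o\mid a)$ is bounded below by a positive constant. For $\alpha_{-i}\in\Delta_{-i}$, the equation
\[
\smax_\sigma\bigl(u_i(\cdot,\alpha_{-i})+\zeta_i\,\bar\phi(\cdot,\alpha_{-i})\bigr)=\bar v_i+x_i
\]
has a unique solution $\zeta_i(\alpha_{-i})\in\R$, because the left side increases in $\zeta_i$ with slope at least $\min_a\bar\phi(a)$. The solution is continuous in $\alpha_{-i}$ and bounded by a constant. Let each player give her logit response, or her best replies if $\sigma=0$, to $u_i(\cdot,\alpha_{-i})+\zeta_i(\alpha_{-i})\bar\phi(\cdot,\alpha_{-i})$. Kakutani's theorem gives a fixed point $\alpha$. The required move has $b_i=\alpha_{-i}$, $d(\hat o)=-x$, and $d(o)=\zeta-x$ for $o\ne\hat o$.

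If monitoring is perfect, identify $\cO$ with $A$ and choose a profile $a$ that differs from $\hat o$ in at least two coordinates. Put $b_i=a_{-i}$ and $d(\hat o)=-x$. For $o\ne\hat o$, put $d_i(o)=\bar v_i-u_i(o)-\mathbf 1\{o_i\ne a_i\}$. Under $b_i$, player $i$ cannot cause $\hat o$, and $a_i$ is her strict best reply, with payoff $\bar v_i$. If $\sigma>0$, use the logit responses and subtract $\sigma\log(1+(|A_i|-1)e^{-1/\sigma})$ from $d_i(o)$ for $o\ne\hat o$.
\end{proof}

\medskip\noindent\textit{3. Erasing the position.} We let an indifferent player set the others' payoffs by mixing, an idea from belief-free equilibria \cite{Piccione,EV}.

\begin{lemma}\label{lem:erase}
There is a constant $\rho_2\ge\rho_1$ with the following property. From every $|x|\le\rho_1$, one can choose $n+2$ successive moves, each depending on $x$ and on the signals so far, so that all positions have norm at most $\rho_2$ and the final position is a function of the $n+2$ signals that does not depend on $x$.
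\end{lemma}

\begin{proof}
\emph{Indifference.} Fix a player $m$ and write $\ell_m(a_m)=\phi(a_m,a^*_{-m})\cdot\theta_m$. By \eqref{eq:theta}, there is a least $\chi_m\in\R$ for which $a_m^*$ maximizes $u_m(\cdot,a^*_{-m})+\chi_m\ell_m$. Let $\bar y_m$ be the maximum and $B_m$ the set of maximizers, so that $|B_m|\ge2$. For $\nu\in\R$, let $\alpha^m(\nu)$ be the profile in which $m$ plays each $a_m\in B_m$ with probability proportional to $e^{\nu\ell_m(a_m)}$ and the others play $a^*_{-m}$. Then $\alpha^m(\nu)\to a^*$ as $\nu\to\infty$. The derivative of $\phi(\alpha^m(\nu))$ is never zero, since its inner product with $\theta_m$ is the variance of $\ell_m$ under $\alpha^m(\nu)$, which is positive.

\emph{Independent directions.} Fix $\nu_0$ so large that, for all $j\ne m$, the action $a_j^*$ uniquely maximizes $\phi(\cdot,\alpha^m_{-j}(\nu_0))\cdot\theta_j$. This remains true for vectors $\theta_j^m$ near $\theta_j$. Define $\Phi:\R^n\to\R^n$ by
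\[
\Phi_j(\nu_1,\dots,\nu_n)=\sum_{m\ne j}\phi(\alpha^m(\nu_m))\cdot\theta_j^m.
\]
Its Jacobian at $(\nu_0,\dots,\nu_0)$ has zero diagonal. As the $\theta_j^m$ vary, the off-diagonal entries range independently over open intervals. The determinant is a nonzero polynomial in these entries, as a cyclic permutation matrix shows. We can thus fix the $\theta_j^m$ so that the Jacobian is invertible and has no zero entry off the diagonal.

Choose a compact interval $U$ around $\nu_0$ on which $a_j^*$ remains the unique maximizer and these entries remain nonzero. Put $\Phi^0=\Phi(\nu_0,\dots,\nu_0)$. By the inverse function theorem, $\Phi$ has a continuous right inverse $\Lambda$, with values in $U^n$, on a closed ball of some radius $2\eta$ around $\Phi^0$.

For a large constant $K$, define
\[
y_m^m(\nu)=\bar y_m,\qquad
y_j^m(\nu)=u_j(\alpha^m(\nu))+K\phi(\alpha^m(\nu))\cdot\theta_j^m\quad(j\ne m),
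\]
and $Y(\nu_1,\dots,\nu_n)=\sum_{m=1}^n\delta^{m-1}y^m(\nu_m)$. Choose $K$ and $\bar\delta$ so large that $K\eta\ge\rho_1$, that $|Y/K-\Phi|\le\eta$ on $U^n$, and that the following hold for $j\ne m$. The function $y_j^m$ is strictly monotone on $U$, and $a_j^*$ is the strict best reply to $\alpha^m_{-j}(\nu)$ under $d_j=K\theta_j^m$ for every $\nu\in U$.

For $|x|\le\rho_1$, the continuous map $p\mapsto\Phi^0+x/K-(Y/K-\Phi)(\Lambda(p))$ sends the ball into itself. At a fixed point $p$, the vector $(\nu_1,\dots,\nu_n)=\Lambda(p)$ satisfies
\begin{equation}\label{eq:absorb}
Y(\nu_1,\dots,\nu_n)=K\Phi^0+x.
\end{equation}

\emph{The moves.} Given $\nu\in U$ and $\nu_j'\in U$ for $j\ne m$, define \emph{configuration $m$} by
\[
d_m=(\chi_m+\sigma\nu)\theta_m,\quad b_m=a^*_{-m},\qquad
d_j=K\theta_j^m,\quad b_j=\alpha^m_{-j}(\nu_j')\quad(j\ne m).
\]
The actions are the logit responses, or $\alpha^m(\nu)$ if $\sigma=0$. Put $y_i=\smax_\sigma g_i^d(\cdot,b_i)$. For $j\ne m$ and fixed $\sigma$, the number $y_j$ is a continuous function of $\nu_j'$ alone. As $\sigma\to0$, uniformly in the parameters, the actions tend to $\alpha^m(\nu)$, while $y_m\to\bar y_m$ and $y_j\to y_j^m(\nu_j')$. Replacing $d$ by $d+\bar v-y$ therefore gives a move, provided that $\sigma$ and all $|\nu_j'-\nu|$ are zero in the exact case, or small given $\tau$ in the smooth case.

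If period $t$ uses a configuration with data $(d^{(t)},y^{(t)})$, then by \eqref{eq:update} the final position $x_{n+2}$ satisfies
\begin{equation}\label{eq:sum}
\delta^{n+2}x_{n+2}=x+\sum_{t=1}^{n+2}\delta^{t-1}\bigl(\bar v+d^{(t)}(o_t)-y^{(t)}\bigr).
\end{equation}
In period $m\le n$, use configuration $m$ with all parameters equal to $\nu_m$. By \eqref{eq:absorb}, $x$ plus the first $n$ terms of the sum equals a function of $o_1,\dots,o_n$ alone, plus an error $e=e(x,o_1,\dots,o_n)$. The error is zero if $\sigma=0$, and tends to zero uniformly as $\sigma\to0$.

The last two periods cancel this error through beliefs. Use configurations $1$ and $2$, both with $\nu=\nu_0$, so that $d^{(n+1)}$ and $d^{(n+2)}$ do not depend on $x$. In period $n+1$, for each $j\ne1$, choose $\nu_j'$ so that $y_j$ exceeds its value at $\nu_0$ by $e_j/\delta^n$. In period $n+2$, choose $\nu_1'$ so that $y_1$ exceeds its value at $\nu_0$ by $e_1/\delta^{n+1}$, and let the other $\nu_j'$ equal $\nu_0$. The functions $y_j$ converge uniformly to strictly monotone functions. By the intermediate value theorem, these choices exist for small $\sigma$ and tend uniformly to $\nu_0$. In the exact case they equal $\nu_0$.

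Now \eqref{eq:sum} does not depend on $x$. All increments are bounded by a constant and $\delta\ge1/2$, which gives $\rho_2$.
\end{proof}

Increase $\bar\delta$ so that $(1/\delta-1)\rho_2\le c$. A steering move from $|x|\le\rho_2$ then gives
\begin{equation}\label{eq:contract}
|x'|\le\max\{|x|,\rho_0\}-c.
\end{equation}
Fix an integer $N\ge n+2+\rho_2/c$. Any $N-n-2$ or more consecutive steering moves bring a position of norm at most $\rho_2$ to one of norm at most $\rho_0$.

\medskip\noindent\textit{4. Reading dates from signals.}
Consider an arbitrary signal sequence $o_1,o_2,\dots$, with $o_t=\varnothing$ for $t\le0$. The move at time $t\ge0$ is chosen after $o_t$ and generates $o_{t+1}$. For $t\ge3N$, let $w_t=(o_{t-3N+1},\dots,o_t)$. Call such a time \emph{periodic} if the word $w_t$ has a period $p\le N$, and \emph{aperiodic} otherwise. At a periodic time, the \emph{predicted signal} is $o_{t+1-p}$, where $p$ is the least period.

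The first part of the next lemma is a weak form of the Fine--Wilf theorem \cite{FW}. The second is a delayed form of Krieger's marker lemma \cite{Krieger}.

\begin{lemma}\label{lem:marker}
\textup{(i)} If $t'<t\le t'+N$ are both periodic, then so are all times between them, and $o_{t'+1}$ is the signal predicted at $t'$.

\textup{(ii)} There are a constant $W\ge3N$ and a rule that designates some times as \emph{anchors}, with the following properties. Whether $t$ is an anchor is a fixed function of $o_{t-2W},\dots,o_t$. Distinct anchors are more than $N$ apart. For every aperiodic $t$, there is an anchor within $N$ of $t+W$.
\end{lemma}

\begin{proof}
(i) Let $p$ and $p'$ be the least periods of $w_{t'}$ and $w_t$. For $t'<r\le t$, induction on $r$ gives $o_r=o_{r-p'}=o_{r-p'-p}=o_{r-p}$. The first and last equalities hold because $r-p-p'\ge t-3N+1$. Thus the period $p$ continues up to time $t$.

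(ii) List the finitely many words in $\cO^{3N}$ that have no period at most $N$. In round $r$, mark every time $t$ such that $w_t$ is the $r$th word and no time within $N$ of $t$ was marked in an earlier round. Two times marked in the same round are more than $N$ apart, because $w_t=w_{t+p}$ implies that $w_t$ has period $p$. Hence all marks are more than $N$ apart, and every aperiodic time is within $N$ of a mark. By induction, whether $t$ is marked by round $r$ depends only on the words $w_{t'}$ with $|t'-t|\le(r-1)N$. So for a constant $W\ge3N$, whether $t$ is marked is a fixed function of $o_{t-W},\dots,o_{t+W}$. Declare $t$ an anchor if $t-W$ is marked.
\end{proof}

\medskip\noindent\textit{5. The strategy.}
Fix, once and for all, the choices in Lemmas~\ref{lem:steer}--\ref{lem:erase} as functions of their inputs. Start at $x_0=0$ and play as follows.
\begin{itemize}
\item At each anchor, begin an \emph{erasing block} of $n+2$ moves from Lemma~\ref{lem:erase}.
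\item If $t$ is periodic and $(t-N,t]$ contains no anchor, call $t$ a \emph{reset time}. Play the move of Lemma~\ref{lem:reset}, with $\hat o$ equal to the predicted signal.
\item At every other time outside the erasing blocks, steer.
\end{itemize}
Since $N>n+2$, erasing blocks are disjoint and contain no reset times.

\emph{The strategy is well defined.} We show by induction that $|x_t|\le\rho_1$ at anchors and $|x_t|\le\rho_0$ at reset times. Let $t$ be such a time, and let $t'$ be the last earlier time at which we did not steer. If there is none, then $|x_t|\le\rho_0$ by \eqref{eq:contract}. If $t'$ belongs to an erasing block, the anchor of that block is at most $t-N$. At least $N-n-2$ steering moves follow the block, so again $|x_t|\le\rho_0$.

If $t'$ is a reset time, then $|x_t|\le\rho_1$, which suffices when $t$ is an anchor. Suppose finally that both are reset times. If $t-t'>N$, at least $N$ steering moves intervene, and $|x_t|\le\rho_0$. If $t-t'\le N$, all times between them are periodic by Lemma~\ref{lem:marker}(i). Since $(t'-N,t]$ contains no anchor, they are all reset times, so $t=t'+1$. By the same lemma the predicted signal occurred, so $x_t=0$.

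\emph{The strategy has bounded recall.} Call $t$ a \emph{renewal} if $t=0$, if $t-n-2$ is an anchor, or if $t-1$ is a reset time and $o_t$ is the predicted signal. The last $2W+N+1$ symbols determine which rule applies at $t$, the predicted signal if there is one, and whether $t$ is a renewal. At a renewal they also determine $x_t$, by Lemmas~\ref{lem:reset} and~\ref{lem:erase}, and no earlier erasing block is unfinished.

For every $t_0\ge3N$, the interval $[t_0,t_0+W+3N+1]$ contains a renewal. To see this, put $t=t_0+N$. If $(t_0,t]$ contains an anchor, its block ends by $t_0+2N$. If $t$ or $t+1$ is aperiodic, there is an anchor in $[t_0+W,t_0+W+2N+1]$, and its block ends within the interval. Otherwise, $t$ is a reset time and $t+1$ is periodic, so $t+1$ is a renewal by Lemma~\ref{lem:marker}(i).

Thus the latest renewal is never more than $W+6N+1$ periods old. Replaying the strategy from that renewal determines the current position and move from the last $\bar L=3W+7N+2$ symbols. Note that $\bar L$ is a constant.

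\medskip\noindent\textit{6. Equilibrium.}
For $L\ge\bar L$, we have obtained a position $x(h)$ and a move $(\pi(h),b(h),d_h)$ for each $h\in H_L$, with $x(h^0)=0$ and $\delta x(ho)=x(h)+d_h(o)$. Put $V(h)=\bar v/(1-\delta)+x(h)$. Then
\[
u_i(a_i,b_i(h))+\delta\sum_o\phi(o\mid a_i,b_i(h))V_i(ho)
=g_i^{d_h}(a_i,b_i(h))+V_i(h)-\bar v_i.
\]
By the definition of a move, $V_i$ solves \eqref{eq:bellman} under the belief $b_i$, and $(1-\delta)V(h^0)=\bar v$.

In the exact case, $b_i=\pi_{-i}$ and $\pi_i$ uses only optimal actions. So $\pi$ is a stationary Nash equilibrium with payoff $\bar v$. In the smooth case, $\pi_i=\Br_i^\sigma(b_i)$ and $\|b_i-\pi_{-i}\|\le\tau$. Fix $L$ and $\delta$, let $\tau$ and $\sigma$ tend to zero, and take a limit point of the policies. By Proposition~\ref{prop:smooth}(i) it is a smooth equilibrium, and by \eqref{eq:soft} its payoff is $\bar v$. \hfill$\square$

\section{Role of the Assumptions}\label{app:examples}

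\paragraph{Assumption~\ref{as:monitor}(a).}
Let the signal be a fair coin, independent of actions. Take a stage game with finitely many Nash equilibria whose payoffs have a full-dimensional convex hull. This hull is $Q$. Every PPE plays a stage equilibrium at every history, so only countably many payoffs arise from bounded-recall equilibria with rational $\delta$. The conclusion of Theorem~\ref{thm:recall} therefore fails.

\paragraph{Assumption~\ref{as:monitor}(b).}
Two players choose $a_i\in\{0,1\}$ and receive $u_i=-a_i-4a_j$. An alarm sounds with probability $\max\{a_1,a_2\}/2$. Part (a) holds at $(0,0)$, which is also a stage equilibrium. Let $\zeta=d(\text{alarm})-d(\text{silence})$. The profile $(1,0)$ is enforced by $d=\pm\zeta/2$ whenever $\zeta_1=2$, and we can take $\lambda\cdot\zeta=0$ if $\lambda_2\ne0$. With the symmetric statement for $(0,1)$, this shows that $Q$ contains the triangle with vertices $(0,0)$, $(-1,-4)$ and $(-4,-1)$. Hence $(-2,-2)\in\inte Q$.

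In an $L$-recall equilibrium, the normalized payoff $y$ after $L$ silent periods comes from an enforcing pair with $d(\text{silence})=0$. Let $\alpha_i$ be the probability of action $1$ in that pair. If $\alpha_1=0$, then $y_2\ge0$. If $\alpha_1>0$, then $(1-\alpha_2)\zeta_1\ge2$, and so
\[
y_1\ge-4\alpha_2+\frac{\alpha_2\zeta_1}{2}\ge-4\alpha_2+\frac{\alpha_2}{1-\alpha_2}\ge-1.
\]
From any history, the next $L$ periods are silent with probability at least $2^{-L}$. For fixed $L$, the equilibrium payoff is therefore $y+O(1-\delta)$, which stays away from $(-2,-2)$ as $\delta\to1$.

\paragraph{The order of the parameters.}
Two players choose $a_i\in\{0,1\}$ and receive $u_i=2a_j-a_i$. The signal is $(m,a_m)$ for a uniformly random player $m$. Assumption~\ref{as:monitor} holds, and $Q^\circ=Q$ by Proposition~\ref{prop:Q}. Every additive function of $(a_1,a_2)$ is the expectation of some $d$, which suffices for the argument in the proof of Corollary~\ref{cor:cournot}. So $Q$ is the feasible and individually rational set. With a common strictly increasing $f$, Theorem~\ref{thm:repeated} selects payoffs near $(1,1)$.

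Now fix $\sigma$, $L$ and $\delta$, and let $\tau\to0$. Any limit of consistent policies satisfies $\pi_i=\Br_i^\sigma(\pi_{-i})$. Such a profile unravels, as in \cite{BMM}. Suppose that $\pi$ depends only on the last $r\ge1$ entries of $h$. Then so does $V_i^\sigma(h;\pi_{-i})$, and $V_i^\sigma(ho;\pi_{-i})$ depends only on $o$ and the last $r-1$ entries. By additivity, $\pi_{-i}(h)$ cancels from $q(h,1)-q(h,0)$. Hence $\pi$ depends only on the last $r-1$ entries. By induction $\pi$ is constant, and each player chooses action $1$ with probability $1/(1+e^{1/\sigma})$. In this order of limits, the payoffs of all consistent states tend to $(0,0)$, for every $L$ and $\delta$.

\end{document}
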